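\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Birman Inequalities on Bounded Domains]{The Largest Constants in
Birman--Hardy--Rellich Inequalities on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 26D10, 35A23; Secondary: 31B30, 35J40.}
\keywords{Birman--Hardy--Rellich inequalities, optimal constants, Davies' problem.}

\begin{abstract}
Let $\mu_m(\Omega)$ be the best constant in the inequality
\[
\int_\Omega dx\,|\nabla^m f(x)|^2\geq\mu_m(\Omega)\int_\Omega dx\,
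\dist(x,\partial\Omega)^{-2m}|f(x)|^2,\quad f\in C_0^\infty(\Omega).
\]
For intervals and for convex domains it equals Birman's constant
$A(m)=[(2m-1)!!]^2/4^m$. The polyharmonic form of a problem of Davies asks
whether $\mu_m(\Omega)\leq A(m)$ for every bounded domain. We show that the
answer is negative for every $m\geq3$, and we determine the correct universal
bound up to a power of $m$. The supremum $\mu_m^*$ of $\mu_m(\Omega)$ over all
bounded domains in all dimensions satisfies
\[
A(m)\prod_{j=1}^{m-1}\bigg(\frac{4j-1}{2j+1}\bigg)^2\leq\mu_m^*
\leq40(m+1)4^m(m!)^2 .
\]
Thus $\mu_m^*$ is finite, and $[\mu_m^*/A(m)]^{1/m}\to4$ as $m\to\infty$.
For large $m$, Birman's constant is exceeded in every dimension $n\geq5$; in
$\R^5$ it suffices to remove a discrete set of points from a ball. For
Rellich's inequality we obtain $9/16\leq\mu_2^*\leq1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

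Our starting point is the sequence of inequalities due to Birman \cite{Bi66},
\begin{equation}\label{1.1}
\int_0^\rho dx\,\big|f^{(m)}(x)\big|^2\geq A(m)\int_0^\rho dx\,x^{-2m}|f(x)|^2,
\quad f\in C_0^\infty((0,\rho)),\; m\in\N,
\end{equation}
where
\begin{equation}\label{1.2}
A(m)=\prod_{j=1}^m\Big(j-\frac12\Big)^2=\frac{\Gamma(m+1/2)^2}{\pi}.
\end{equation}
The cases $m=1,2$ are the inequalities of Hardy and Rellich. Gesztesy,
Littlejohn, Michael, and Pang \cite{GLMP} added arbitrary power weights and
iterated logarithmic terms to \eqref{1.1}, and they proved that the leading
constants are optimal by concentrating test functions at an endpoint. This
paper asks what remains of that optimality when the interval is replaced by an
arbitrary bounded domain.

We first fix some notation. We write $\|\,\cdot\,\|$ for the $L^2$-norm and
$|\nabla^jf|$ for the Euclidean norm of the tensor of all $j$th order
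derivatives, so that $\|\nabla^mf\|^2=(f,(-\Delta)^mf)$. It suffices to use
real-valued test functions, and we extend them by zero. For an open set
$\emptyset\neq\Omega\subsetneq\R^n$ we put $d(x)=\dist(x,\partial\Omega)$ and
\begin{equation}\label{1.3}
\mu_m(\Omega)=\inf_{0\neq f\in C_0^\infty(\Omega)}
\frac{\|\nabla^mf\|^2}{\|d^{-m}f\|^2}.
\end{equation}
Finally,
\begin{equation}\label{1.4}
\mu_m^*=\sup\{\mu_m(\Omega)\,|\,n\in\N,\ \Omega\subset\R^n
\text{ a bounded domain}\}.
\end{equation}

Owen \cite{Ow99} proved that $\mu_m(\Omega)=A(m)$ for convex domains, and
Barbatis \cite{Ba06} found the sharp logarithmic refinements in that case. A
single sufficiently regular boundary point forces $\mu_m(\Omega)\leq A(m)$,
because one-dimensional test functions can be concentrated there. One is thus
led to ask whether
\begin{equation}\label{1.5}
\mu_m(\Omega)\leq A(m)\,\text{ for every bounded domain $\Omega$}.
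\end{equation}
For $m=1$ this is a conjecture of Davies \cite{Da95} (see also \cite{MMP98} and
\cite[Problem~2]{Ba23}). Avkhadiev \cite{Av17} extended Davies' problem to
polyharmonic operators and solved it under a mild condition at one boundary
point.

Our principal result, Theorem \ref{t3.1}, shows that \eqref{1.5} is false for
every $m\geq3$, and that it is false by a factor which grows exponentially in
$m$. It also shows that a universal bound does exist. With absolute constants
$c,C\in(0,\infty)$,
\begin{equation}\label{1.6}
c\,m^{-3/2}\,4^mA(m)\leq\mu_m^*\leq C\,m^2\,4^mA(m),\quad m\in\N.
\end{equation}
The upper bound requires no regularity of $\partial\Omega$ and does not depend
on the dimension.

The lower bound uses the fact that a smooth boundary piece of odd codimension
$k$, with $5\leq k<2m$, has a local constant larger than $A(m)$. The boundary
of a bounded domain has dimension at least $n-1$, so it cannot consist of such
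pieces alone. We hide the outer boundary behind infinitely many of them, at all
scales. Each scale then produces error terms of the same order as the gain,
and the main task is to control these errors. The upper bound rests on finite
propagation speed for the wave equation. A comparison with earlier work, and a
list of the cases we leave open, can be found in Remarks \ref{r3.2} and
\ref{r3.3}.

Section \ref{s2} computes the local constants and collects two auxiliary
estimates. Section \ref{s3} states the principal result and gives the
construction for all $m\geq3$. Section \ref{s4} treats fixed dimensions
$n\geq5$. The upper bounds, which show that the rate $4^m$ is optimal, are
proved in Appendix \ref{sA}.

\section{The Logarithmic Transformation in a Punctured Space}\label{s2}

In this section we apply the substitution $|x|=e^t$, which is the basic tool in
\cite{GLMP}, to each spherical harmonic in $\R^k\backslash\{0\}$. Put
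\begin{equation}\label{2.1}
C(m,k)=\prod_{j=0}^{m-1}\Big(\frac k2-m+2j\Big)^2 .
\end{equation}
For $f\in H^m(\R^5)$, $m\geq3$, and $a\in\R^5$, let $R_af$ denote $f$ minus its
Taylor polynomial of degree $m-3$ at $a$. This is well defined, since
$H^m(\R^5)\subset C^{m-3}(\R^5)$. The inequalities in the next lemma are due to
Yafaev \cite{Ya99}. We include the short proof.

\begin{lemma}\label{l2.1}
Let $m\geq2$, and let $k$ be odd with $3\leq k\leq2m-1$. Then
\begin{equation}\label{2.2}
\|\nabla^mf\|^2\geq C(m,k)\big\||x|^{-m}f\big\|^2,\quad
f\in C_0^\infty(\R^k\backslash\{0\}).
\end{equation}
If $m\geq3$, then
\begin{equation}\label{2.3}
\|\nabla^mf\|^2\geq C(m,5)\big\||x-a|^{-m}R_af\big\|^2,\quad
f\in H^m(\R^5),\; a\in\R^5 .
\end{equation}
Moreover, $C(m,3)=A(m)$ and
\begin{equation}\label{2.4}
C(m,5)=\bigg(\frac{2m+1}{2m-1}\bigg)^2A(m),\quad
C(m,2m-1)=A(m)\prod_{j=1}^{m-1}\bigg(\frac{4j-1}{2j+1}\bigg)^2 .
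\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a normalized spherical harmonic of degree $l$, and let
$f(r\omega)=r^{m-k/2}w(\ln r)Y(\omega)$. We iterate the identity
$\Delta(r^\lambda Y)=(\lambda-l)(\lambda+l+k-2)r^{\lambda-2}Y$, with
$\lambda=m-k/2+i\eta$. This gives $\||x|^{-m}f\|=\|w\|$ and
\[
\|\nabla^mf\|^2=\int_\R d\eta\,|\widehat w(\eta)|^2\prod_{j=0}^{m-1}
\Big[\eta^2+\Big(l+\frac k2-m+2j\Big)^2\Big]
\geq p\Big(l+\frac k2-1\Big)^2\|w\|^2,
\]
where $p(x)=\prod_{j=0}^{m-1}|x-m+1+2j|$. Different spherical harmonics are
orthogonal for both quadratic forms. The function $p$ is even,
$p(1/2)^2=A(m)$, and for $x\in\Z+1/2$, $x>0$,
\[
p(x+1)=g(x)p(x-1),\quad g(x)=\frac{m+x}{|m-x|}>1 .
\]
Let $q(x)=p(x+1)/p(x)$. Then $q(-1/2)=1$ and $q(x)=g(x)/q(x-1)$. Since $g$
increases on $(0,m)$, induction gives $1<q(x)\leq g(x)$ for $0<x<m$. Together
with $p(x+2)>p(x)$ for $x>0$, this shows that $p(l+k/2-1)$ is smallest at
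$l=0$, which proves \eqref{2.2}. The value of $C(m,5)$ follows from
$p(3/2)=g(1/2)p(1/2)$, and that of $C(m,2m-1)$ from \eqref{1.2} and
\eqref{2.1}.

If $f\in C_0^\infty(\R^5)$ and $0\leq j\leq m$, then $|x|^{j-m}\nabla^jR_0f$ is
$O(|x|^{-2})$ at the origin and $O(|x|^{-3})$ at infinity. It is therefore
square integrable, and radial cutoffs extend \eqref{2.2} to $R_0f$. Now
\eqref{2.3} follows by density, Fatou's lemma, and translation.
\end{proof}

The next lemma localizes \eqref{2.2}. It is essential that its error term
contains $\nabla f$ but not $f$ itself.

\begin{lemma}\label{l2.2}
Let $m,k$ be as in Lemma \ref{l2.1}, and let $\eps>0$. There exists
$c_\eps=c_\eps(m,k)$ with the following property. If $B=B(0,R)\subset\R^k$ and
$f\in C^\infty(\overline B)$ vanishes near $0$, then
\begin{equation}\label{2.5}
C(m,k)\int_Bdx\,|x|^{-2m}|f|^2\leq(1+\eps)\int_Bdx\,|\nabla^mf|^2
+c_\eps R^{2-2m}\int_Bdx\,|\nabla f|^2 .
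\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Choose $\chi\in C_0^\infty(B)$ with
$0\leq\chi\leq1$ and $\chi=1$ near $0$. Applying \eqref{2.2} to $\chi f$ gives
\[
C(m,k)^{1/2}\big\||x|^{-m}f\big\|_{L^2(B)}\leq\|\nabla^mf\|_{L^2(B)}
+c\|f\|_{H^{m-1}(B)} .
\]
It remains to show that for every $\eps>0$ there is $c'_\eps$ with
\[
\|f\|_{H^{m-1}(B)}\leq\eps\|\nabla^mf\|_{L^2(B)}+c'_\eps\|\nabla f\|_{L^2(B)} .
\]
Otherwise there would be a sequence $f_\nu$, bounded in $H^m(B)$, with
$\|f_\nu\|_{H^{m-1}(B)}=1$, $f_\nu(0)=0$, and $\nabla f_\nu\to0$ in $L^2(B)$. A
subsequence converges weakly in $H^m(B)$ and strongly in $H^{m-1}(B)$ to a
nonzero constant. Since $2m>k$, evaluation at $0$ is continuous on $H^m(B)$, so
this constant vanishes, a contradiction.
\end{proof}

Both of our constructions use a slowly varying length scale. Let
$D\subset\R^n$ be open, let $y$ be a positive function on $D$ with Lipschitz
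constant $1$, and put
\begin{equation}\label{2.6}
\ell=\delta y,\quad I_j(f)=\int_Ddx\,\ell^{2j-2m}|\nabla^jf|^2,\quad
0\leq j\leq m,\; \delta>0 .
\end{equation}
In particular, $I_m(f)=\|\nabla^mf\|^2$. We call $f\in C_0^\infty(D)$
\emph{normalized} if $\sum_{j=0}^mI_j(f)=1$.

\begin{lemma}\label{l2.3}
Let $\delta_\nu\to0$, let $f_\nu$ be normalized for $\delta=\delta_\nu$, and
suppose that $I_j(f_\nu)\to\overline I_j$ for $0\leq j\leq m$. Then
\begin{equation}\label{2.7}
\overline I_j\leq\overline I_0^{\,1-j/m}\,\overline I_m^{\,j/m},\quad 0<j<m .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<j<m$, $F=\nabla^{j-1}f_\nu$, and $w_j=\ell^{2j-2m}$. Then
$|\nabla w_j|\leq2m\delta(w_{j-1}w_j)^{1/2}$. An integration by parts yields
\[
I_j=-\int_Ddx\,w_j\,F\cdot\Delta F+O(\delta)
\leq I_{j-1}^{1/2}\bigg(\int_Ddx\,w_{j+1}|\Delta F|^2\bigg)^{1/2}+O(\delta).
\]
Since
\[
|\Delta F|^2-|\nabla^2F|^2=\sum_{\sigma,\tau}\partial_\sigma
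\big(\partial_\sigma F\cdot\partial_\tau^2F
-\partial_\tau F\cdot\partial_\sigma\partial_\tau F\big),
\]
a second integration by parts shows that the last integral equals
$I_{j+1}+O(\delta)$. Hence
$\overline I_j^{\,2}\leq\overline I_{j-1}\overline I_{j+1}$, which implies
\eqref{2.7}.
\end{proof}

The $O(\delta)$ terms above depend on $n$, but \eqref{2.7} does not. This will
allow us to let the dimension grow.

\section{Birman--Hardy--Rellich Inequalities with Constants Larger than
Birman's}\label{s3}

We can now state our principal result.

\begin{theorem}\label{t3.1}
The following assertions hold.\\[1mm]
$(i)$ For all $m\geq2$,
\begin{equation}\label{3.1}
\mu_m^*\geq A(m)\prod_{j=1}^{m-1}\bigg(\frac{4j-1}{2j+1}\bigg)^2 .
\end{equation}
In particular, for every $m\geq3$ there is a bounded domain $\Omega$ with
$\mu_m(\Omega)>A(m)$.\\[1mm]
$(ii)$ There exists $m_0\in\N$ such that for all $m\geq m_0$ and all $n\geq5$
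there is a bounded domain $\Omega\subset\R^n$ with $\mu_m(\Omega)>A(m)$. For
$n=5$ one can take the unit ball with a relatively closed discrete subset
removed.\\[1mm]
$(iii)$ For all $m,n\in\N$ and every nonempty bounded open set
$\Omega\subset\R^n$,
\begin{equation}\label{3.2}
\mu_m(\Omega)\leq40(m+1)4^m(m!)^2 .
\end{equation}
In addition, $\mu_2(\Omega)\leq1$.\\[1mm]
$(iv)$ The estimates \eqref{1.6} hold. In particular,
$\lim_{m\to\infty}[\mu_m^*/A(m)]^{1/m}=4$.
\end{theorem}

Part $(iv)$ follows from $(i)$, $(iii)$, and Stirling's formula. Indeed, the
product in \eqref{3.1} is asymptotic to a constant multiple of $4^mm^{-3/2}$,
and $(m!)^2/A(m)\sim\pi m$. Parts $(ii)$ and $(iii)$ are proved in Section
\ref{s4} and Appendix \ref{sA}, respectively.

For part $(i)$ we remove $N$ families of submanifolds whose normal spaces are
mutually orthogonal. Then each family uses a different part of $|\nabla^mf|^2$
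and of $|\nabla f|^2$, so the errors in \eqref{2.5} do not accumulate. On the
other hand, the $N$ families together yield a Poincar\'e inequality which
improves with $N$, and this makes the errors negligible.

\begin{proof}[Proof of Theorem \ref{t3.1}\,$(i)$]
Let $k=2m-1$. We fix an integer $N\geq2$ and a small number $\rho>0$, and we
put $\delta=1/M$ with $M$ a large even integer. The symbol $o(1)$ refers to
$\delta\to0$ with $m,N,\rho$ fixed. It is uniform in all other variables.

\smallskip
\emph{Step 1. The domain.}
Let $n=2kN$, identify $\R^n$ with $\mathbb C^{kN}$, and write
$z_\sigma=r_\sigma e^{i\theta_\sigma}$. Put
\[
y(z)=1-\Big(\sum_{\sigma=1}^{kN}(r_\sigma-2)^2\Big)^{1/2},\quad
D=\{z\,|\,y(z)>0\},\quad\ell=\delta y .
\]
Then $D$ is a bounded domain on which $1<r_\sigma<3$, the function $y$ has
Lipschitz constant $1$, and $\dist(\,\cdot\,,\partial D)\geq y$. Divide the
angles into $N$ blocks $\theta^{(1)},\dots,\theta^{(N)}\in\mathbb T^k$, where
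$\mathbb T=\R/2\pi\Z$. Let $E_i(z)$ be the span of the vectors
$\nabla\theta_\sigma(z)$ belonging to the $i$th block. Where $y<1$, the
function $y$ is smooth, and
\begin{equation}\label{3.3}
E_1(z),\dots,E_N(z),\ \R\nabla y(z)\,\text{ are mutually orthogonal.}
\end{equation}
The spaces $E_i(z)$ are mutually orthogonal where $y=1$ as well.

For $1\leq i\leq N$ and $g=0,1,2,\dots$ put
\[
h_g=2\pi\delta\,2^{-g},\quad y_{i,g}=2^{-g-i/N}.
\]
We define a system of curves $\Gamma_i\subset(0,1]\times\mathbb T^k$, arranged
in generations. Generation $g\geq1$ starts from the segments
\[
[y_{i,g}+2h_g,\,y_{i,g-1}-2h_g]\times\{a\},\quad a\in h_g\Z^k/2\pi\Z^k .
\]
We pair the segment over $a$ with the one over $a+h_g(1,0,\dots,0)$ whenever
$a_1/h_g$ is even. Each pair is joined at both ends to form a smooth closed
curve. For this we use copies, scaled by $h_g$, of one fixed U-shaped planar
arc of width $1$ and height at most $1$. Generation $0$ consists of the
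segments $[y_{i,0}+2h_0,1]\times\{a\}$, $a\in h_0\Z^k/2\pi\Z^k$, joined in
pairs at their lower ends only. At the heights occupied by generation $g$ one
has
\begin{equation}\label{3.4}
\pi\leq h_g/\ell\leq4\pi .
\end{equation}
Finally, let
\[
K_i=\big\{z\in D\,\big|\,(y(z),\theta^{(i)})\in\Gamma_i\big\},\quad
\Omega=D\,\big\backslash\bigcup_{i=1}^NK_i .
\]
Each $K_i$ is a relatively closed smooth submanifold of $D$ of codimension $k$.
(Near $y=1$ it is defined by the angles alone.) Since $k\geq3$, the set
$\Omega$ is a bounded domain. We denote by $K_i'$ the part of $K_i$ which
corresponds to the segments. It consists of pieces of the linear subspaces on
which $\theta^{(i)}$ is constant.

\smallskip
\emph{Step 2. Normal discs.}
For $p\in K_i$ and $\kappa>0$, let $B_i(p,\kappa)$ be the flat $k$-dimensional
disc with center $p$ and radius $\kappa\ell(p)$ which is normal to $K_i$ at
$p$. On this disc, $\ell=(1+o(1))\ell(p)$. We need three facts about these
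discs, valid for small $\delta$.

\smallskip
$(a)$ Magnify $K_i$ at $p$ by the factor $1/\ell(p)$. The derivatives of the
angles, and those of $y$ near the arcs, are bounded independently of $\delta$.
On bounded sets, the magnified manifold therefore differs by $o(1)$ in $C^2$
from the product of $\R^{n-k-1}$ with a system of curves in $\R^{k+1}$. By
\eqref{3.4} and $1<r_\sigma<3$, the curvature of these curves is bounded above,
and their reach is bounded below, by positive absolute constants. Hence, if
$\rho$ is smaller than an absolute constant, the discs $B_i(p,\rho)$,
$p\in K_i$, are pairwise disjoint, and $\dist(z,K_i)=|z-p|$ for
$z\in B_i(p,\rho)$. Let $U_i$ be their union. On $U_i$, Lebesgue measure is the
product of the surface measure of $K_i$ and the measure on the discs,
multiplied by a density in $[1-c_0\rho,1+c_0\rho]$. The constant $c_0$ is
absolute, because after magnification all principal curvatures but one are
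$o(1)$. Outside $U_i$ one has $\dist(\,\cdot\,,K_i)\geq\rho\ell/2$. Thus,
\begin{equation}\label{3.5}
d^{-2m}\leq\sum_{i=1}^N\chi_{U_i}\dist(\,\cdot\,,K_i)^{-2m}
+(2/\rho)^{2m}\ell^{-2m}\,\text{ on }\Omega .
\end{equation}

$(b)$ Let $Z_i$ be the set of $z\in D$ such that
$|y(z)-y_{i,g}|\leq100\sqrt k\,\ell(z)$ for some $g$. Any two of the numbers
$y_{i,g}$ differ at least by the factor $2^{1/N}$. Hence $Z_1,\dots,Z_N$ are
pairwise disjoint. By \eqref{3.4}, a point $z\in D\backslash Z_i$ has distance
at most $3\sqrt k\,h_g/2<19\sqrt k\,\ell(z)$ from one of the flat pieces of
$K_i'$, and its orthogonal projection lies in that piece. So the discs
$B_i(p,20\sqrt k)$, $p\in K_i'$, cover $D\backslash Z_i$. The number of these
discs through any given point is bounded in terms of $k$ alone. Over each flat
piece, Lebesgue measure is exactly the product measure.

\smallskip
$(c)$ Consider a disc from $(a)$ or $(b)$ which has center $p\in K_i$ and
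passes through $z$. If $p\in K_i'$, its direction is $E_i(p)$. Otherwise
$z\in Z_i$, and its direction is contained in $E_i(p)\oplus\R\nabla y(p)$.
Replacing $p$ by $z$ changes these spaces by $o(1)$. Now choose at most one
disc through $z$ for each $i$, and let $P_i$ be the orthogonal projection onto
its direction. Since $z$ lies in at most one $Z_i$, \eqref{3.3} shows that
\begin{equation}\label{3.6}
\sum_i\big|P_i^{\otimes j}T\big|^2\leq(1+o(1))|T|^2
\end{equation}
for all tensors $T$ of order $j$, $1\leq j\leq m$. Because the discs are flat,
the $j$th derivative of the restriction of a function $f$ to such a disc is
$P_i^{\otimes j}\nabla^jf$.

\smallskip
\emph{Step 3. Two estimates.}
Let $f\in C_0^\infty(\Omega)$ be normalized, and write $I_j=I_j(f)$. The
restriction of $f$ to any normal disc is smooth and vanishes near the center.
We apply \eqref{2.5} with $\eps=\rho$ on the discs in $(a)$, integrate over
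$p\in K_i$, and sum over $i$. By \eqref{3.5} and \eqref{3.6},
\begin{equation}\label{3.7}
C(m,k)\|d^{-m}f\|^2\leq\frac{(1+\rho)(1+c_0\rho)}{1-c_0\rho}\,I_m
+c_1(I_0+I_1)+o(1),
\end{equation}
where $c_1$ depends only on $m$ and $\rho$.

Next we apply \eqref{2.5} with $\eps=1$ on the discs in $(b)$. There,
$|z-p|\leq20\sqrt k\,\ell(p)$, so the left-hand side of \eqref{2.5} controls
the integral of $\ell^{-2m}|f|^2$ over the disc. Every point of $D$ is covered
by at least $N-1$ of the $N$ families. Using \eqref{3.6} and the bound on the
multiplicity, we obtain
\begin{equation}\label{3.8}
(N-1)I_0\leq c_2(I_m+I_1)+o(1),
\end{equation}
where $c_2$ depends only on $m$. We stress that $c_1$ and $c_2$ do not depend
on $N$.

\smallskip
\emph{Step 4. Conclusion.}
Let $\delta_\nu\to0$, and let $\Omega_\nu$ be the corresponding domains. Choose
normalized functions $f_\nu\in C_0^\infty(\Omega_\nu)$ whose quotients in
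\eqref{1.3} are at most $\mu_m(\Omega_\nu)+1/\nu$. Passing to a subsequence, we
may assume that $I_j(f_\nu)\to\overline I_j$ for all $j$. By \eqref{2.7},
$\overline I_1\leq\overline I_0+\overline I_m$. If $N\geq2c_2+2$, then
\eqref{3.8} and \eqref{2.7} give
\[
\overline I_0\leq\frac{4c_2}N\,\overline I_m,\quad
\overline I_1\leq\Big(\frac{4c_2}N\Big)^{1-1/m}\,\overline I_m .
\]
Moreover, $\overline I_m>0$, since otherwise all $\overline I_j$ would vanish.
Therefore \eqref{3.7} implies
\[
\mu_m^*\geq C(m,k)\bigg[\frac{(1+\rho)(1+c_0\rho)}{1-c_0\rho}
+\frac{4c_1c_2}N+c_1\Big(\frac{4c_2}N\Big)^{1-1/m}\bigg]^{-1}.
\]
Letting first $N\to\infty$ and then $\rho\downarrow0$, we get
$\mu_m^*\geq C(m,2m-1)$. By \eqref{2.4} this is \eqref{3.1}. The product in
\eqref{3.1} is at least $49/25$ if $m\geq3$.
\end{proof}

We end this section by relating Theorem \ref{t3.1} to the literature.

\begin{remark}\label{r3.2}
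$(i)$ The closest earlier result known to us is that of Avkhadiev \cite{Av17}.
He obtained the bound in \eqref{1.5} for domains with a boundary point at which
a ball inside $\Omega$ touches a ball outside $\Omega$; see \cite{Av21} for a
survey of related problems. Theorem \ref{t3.1} shows that for $m\geq3$ some
such hypothesis is necessary. For $m=1$, Shafigullin \cite{Sh17} gave bounds
for arbitrary domains which grow with the dimension. We know of no earlier
bound for higher orders which, like \eqref{3.2}, is independent of the
dimension.\\[1mm]
$(ii)$ If unbounded domains are admitted, then \eqref{2.2} already shows that
$\R^5\backslash\{0\}$ has a constant larger than $A(m)$ for $m\geq3$. The
content of parts $(i)$ and $(ii)$ of the theorem is that the domains are
bounded. Removing many small obstacles to strengthen a Poincar\'e inequality is
a classical device (see, e.g., \cite{RT75}). Here it must be done at all scales
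and with an arbitrarily small loss in the local constant.\\[1mm]
$(iii)$ The logarithmic weights in \cite{GLMP} and \cite{Ba06} are uniformly
small when their scale parameter is large. On a domain with
$\mu_m(\Omega)>A(m)$, any finite number of them can thus be added with
arbitrary coefficients. On such a domain, neither Birman's constant nor the
one-dimensional constants of the logarithmic terms are optimal.
\hfill$\diamond$
\end{remark}

\begin{remark}\label{r3.3}
$(i)$ Our construction needs $k<2m$, so that the obstacles are not removable
for $H^m$, and it gains only if $k\geq5$. This explains the restriction
$m\geq3$. For $m=2$ the theorem gives $9/16\leq\mu_2^*\leq1$, and we do not
decide whether $\mu_2^*=9/16$. The sharp value for $m=1$ is not addressed
here.\\[1mm]
$(ii)$ We do not decide \eqref{1.5} in dimensions $n=2,3,4$, or for domains
which are the interior of their closure. We have not computed $m_0$ or the
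dimensions needed in part $(i)$. The exact power of $m$ in \eqref{1.6} also
remains to be found. \hfill$\diamond$
\end{remark}

\section{The Case of Fixed Dimension}\label{s4}

In this section we prove Theorem \ref{t3.1}\,$(ii)$. The large parameter is now
$m$ instead of $N$. By \eqref{2.4}, the relative gain at a point of $\R^5$ is
of order $1/m$, so different points must be shown to interact much more weakly
than that.

We call $\Lambda\subset\R^5$ a \emph{net} if its points have mutual distances
at least $1$ and the balls $B(a,3)$, $a\in\Lambda$, cover $\R^5$. These balls
then have bounded overlap.

\begin{lemma}\label{l4.1}
There exists $m_0\in\N$ such that for all $m\geq m_0$ and every net $\Lambda$,
\begin{equation}\label{4.1}
\mu_m(\R^5\backslash\Lambda)\geq(1+m^{-2})^{-2}\,C(m,5).
\end{equation}
\end{lemma}

\begin{proof}
Throughout, $m$ is large and $c$ denotes absolute constants. We write
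$|\mathcal D|=(-\Delta)^{1/2}$. Let
$0\neq f\in C_0^\infty(\R^5\backslash\Lambda)$ and $F=|\mathcal D|^mf$, so that
$\|F\|=\|\nabla^mf\|$.

\smallskip
\emph{Step 1. Low frequencies.}
Taylor's formula at $a\in\Lambda$ gives
\[
\sup_{B(a,3)}|f|\leq\frac{3^{m-3}}{(m-3)!}\sup_{B(a,3)}|\nabla^{m-3}f| .
\]
We apply the Sobolev embedding $H^3(B(a,3))\subset L^\infty(B(a,3))$ to the
components of $\nabla^{m-3}f$ and sum the squares over $a$. This yields
\[
\|f\|\leq\frac{c\,3^m}{(m-3)!}\big(\|\nabla^{m-3}f\|+\|\nabla^mf\|\big).
\]
Define $\lambda>0$ by $\|F\|=\lambda^m\|f\|$. Plancherel's theorem and
H\"older's inequality give $\|\nabla^jf\|\leq\lambda^j\|f\|$ for
$0\leq j\leq m$. Hence $\max(1,\lambda)^m\geq c\,3^{-m}(m-3)!$, and so
$\lambda\geq m/10$. Consequently,
\begin{equation}\label{4.2}
\|f\|\leq(10/m)^m\|F\|,\quad\|\nabla^{m-2}f\|\leq\|F\| .
\end{equation}
Fix a smooth radial function $0\leq\psi\leq1$ which vanishes for $|\xi|\leq1$
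and equals $1$ for $|\xi|\geq2$. Let $\Psi$ be the Fourier multiplier with
symbol $\psi(m^{-3/4}\xi)$, and put $f_{\rm lo}=f-\Psi f$. By \eqref{4.2},
\begin{equation}\label{4.3}
\|f_{\rm lo}\|_{H^{m+1}}\leq(3m^{3/4})^{m+1}(10/m)^m\|F\|\leq e^{-m}\|F\| .
\end{equation}

\emph{Step 2. Decoupling the points.}
For $a\in\Lambda$ put
\[
F_a=\chi_{B(a,1/2)}F,\quad f_a=\Psi|\mathcal D|^{-m}F_a,\quad
v_a=f-f_a=f_{\rm lo}+\Psi|\mathcal D|^{-m}(F-F_a).
\]
Then $f_a\in H^m(\R^5)$. Since the balls $B(a,1/2)$ are disjoint, we have,
using \eqref{4.2} for the second estimate,
\begin{equation}\label{4.4}
\sum_a\|\nabla^mf_a\|^2\leq\|F\|^2,\quad
\sum_a\|\nabla^{m-2}v_a\|_{L^2(B(a,3))}^2\leq c\|F\|^2 .
\end{equation}
The function $v_a$ is smooth in $B(a,1/2)$. With
$\partial_\omega=\omega\cdot\nabla$, we claim that
\begin{equation}\label{4.5}
e_a=\sup_{|\omega|=1}\,\sup_{B(a,1/4)}\big|\partial_\omega^{m-2}v_a\big|
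\quad\text{satisfies}\quad\sum_ae_a^2\leq c\,m^{-10}\|F\|^2 .
\end{equation}
The contribution of $f_{\rm lo}$ is controlled by \eqref{4.3} and the Sobolev
embedding. The remaining contribution is $k_\omega*(F-F_a)$, where $k_\omega$
has the symbol
\[
\sigma_\omega(\xi)=i^{m-2}\,\psi(m^{-3/4}\xi)\,|\xi|^{-2}\,\gamma(\xi)^{m-2},
\quad\gamma(\xi)=\omega\cdot\xi/|\xi| .
\]
The function $\gamma$ is holomorphic in a complex neighborhood of the unit
sphere, and it is real with $|\gamma|\leq1$ at real points. Hence
$|\gamma(\xi+i\eta)|^2\leq1+c|\eta|^2$ in that neighborhood. Thus
$\gamma^{m-2}$ is bounded, uniformly in $m$ and $\omega$, on polydiscs of
radius $c\,m^{-1/2}$ about points of the sphere. Cauchy's estimates and
homogeneity give
\[
|\partial^\beta\sigma_\omega(\xi)|\leq c_\beta\,m^{|\beta|/2}|\xi|^{-2-|\beta|}.
\]
Since $\sigma_\omega$ vanishes for $|\xi|\leq m^{3/4}$, it follows that
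$\|\partial^\beta\sigma_\omega\|^2\leq c_\beta\,m^{3/4-|\beta|/2}$ for
$|\beta|\geq1$. Taking $|\beta|=24$ we find
$\big\||x|^{24}k_\omega\big\|\leq c\,m^{-5}$. Now $F-F_a$ vanishes on
$B(a,1/2)$. For $x\in B(a,1/4)$, the Cauchy--Schwarz inequality therefore gives
\[
|k_\omega*(F-F_a)(x)|^2\leq c\,m^{-10}\int_{\R^5}dz\,(1+|z-a|)^{-48}|F(z)|^2 .
\]
Summing over $a$ proves \eqref{4.5}.

\smallskip
\emph{Step 3. Summation.}
For a.e.\ unit vector $\omega$ and $0<r\leq3$, Taylor's formula reads
\[
(R_av_a)(a+r\omega)=\frac1{(m-3)!}\int_0^rdt\,(r-t)^{m-3}
\big(\partial_\omega^{m-2}v_a\big)(a+t\omega).
\]
The part of the integral with $t\leq1/4$ contributes at most
$e_ar^{m-2}/(m-2)!$. For $t>1/4$ we use $r-t\leq11r/12$. Since $|x|^{-2}$ is
locally square integrable in $\R^5$, we obtain
\[
\big\||x-a|^{-m}R_av_a\big\|_{L^2(B(a,3))}\leq\frac{c\,e_a}{(m-2)!}
+\frac{c\,(11/12)^m}{(m-3)!}\|\nabla^{m-2}v_a\|_{L^2(B(a,3))}.
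\]
We have $C(m,5)^{1/2}\leq2\,m!$ by \eqref{2.4}. Hence \eqref{4.4} and
\eqref{4.5} imply
\begin{equation}\label{4.6}
C(m,5)\sum_a\big\||x-a|^{-m}R_av_a\big\|_{L^2(B(a,3))}^2\leq c\,m^{-6}\|F\|^2 .
\end{equation}
Since $f$ vanishes near $a$, one has $f=R_af=R_af_a+R_av_a$. Moreover,
\[
\dist(x,\Lambda)^{-2m}\leq\sum_a\chi_{B(a,3)}(x)\,|x-a|^{-2m}.
\]
The triangle inequality, \eqref{2.3}, \eqref{4.4}, and \eqref{4.6} now give
\[
C(m,5)^{1/2}\big\|\dist(\,\cdot\,,\Lambda)^{-m}f\big\|\leq(1+c\,m^{-3})\|F\| .
\]
This proves \eqref{4.1} for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}\,$(ii)$]
Fix $m\geq m_0$, and let $\kappa$ denote the right-hand side of \eqref{4.1}. By
\eqref{2.4}, $\kappa>A(m)$.

First let $n=5$. Let $D$ be the unit ball, $y(x)=1-|x|$, and $\ell=\delta y$
with $\delta$ small. Choose a maximal set $\Lambda\subset D$ such that
$|a-a'|\geq\max(\ell(a),\ell(a'))$ for distinct $a,a'\in\Lambda$. This set is
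locally finite in $D$. By maximality,
$\dist(x,\Lambda)\leq\ell(x)/(1-\delta)$ for all $x\in D$. On
$\Omega=D\backslash\Lambda$ we therefore have
$d=\dist(\,\cdot\,,\Lambda)\leq2\ell$.

Take a Whitney partition of unity $\sum_b\chi_b^2=1$ on $D$, independent of
$\delta$, with bounded overlap and with
\[
\chi_b\in C_0^\infty\big(B(b,y(b)/8)\big),\quad|\nabla^j\chi_b|\leq c_jy^{-j}.
\]
Measure lengths in units of $3\ell(b)/4$. Then the points of
$\Lambda\cap B(b,y(b)/4)$ have mutual distances at least $1$, and every point
of $B(b,y(b)/5)$ lies within distance $2$ of one of them. By adding points
outside $B(b,y(b)/5)$ we can complete them to a net. On $\supp(\chi_b)$, the
distance to this net is at most $d$. If $f\in C_0^\infty(\Omega)$ is
normalized, Lemma \ref{l4.1} and the Leibniz rule thus yield
\begin{equation}\label{4.7}
\kappa\|d^{-m}f\|^2\leq\sum_b\|\nabla^m(\chi_bf)\|^2\leq I_m(f)+O(\delta).
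\end{equation}
As in Step 4 of the proof of part $(i)$, let $\delta\to0$ along a sequence,
and choose normalized, almost minimizing functions for which all $I_j$
converge. Since $I_0\leq4^m\|d^{-m}f\|^2$, \eqref{4.7} shows that
$\overline I_0\leq4^m\kappa^{-1}\overline I_m$. By Lemma \ref{l2.3} and the
normalization, $\overline I_m>0$. Hence \eqref{4.7} gives
$\liminf\mu_m(\Omega)\geq\kappa>A(m)$ along this sequence.

Now let $n\geq6$, and let $\Omega_5\subset B(0,1)\subset\R^5$ be one of the
domains just obtained. For $R>1$ put
\[
\Omega=\big\{(x',z)\in\R^4\times\R^{n-4}\,\big|\,(x',|z|-R)\in\Omega_5\big\}.
\]
This is a bounded domain. The distance from $(x',z)$ to $\partial\Omega$ is at
least the distance from $(x',|z|-R)$ to $\partial\Omega_5$. The slices on which
$z/|z|$ is constant are flat copies of $\Omega_5$, and the $m$th derivative of
$f$ along a slice has norm at most $|\nabla^mf|$. In polar coordinates for $z$
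the density is $|z|^{n-5}$. Consequently,
\[
\mu_m(\Omega)\geq\Big(\frac{R-1}{R+1}\Big)^{n-5}\mu_m(\Omega_5),
\]
which exceeds $A(m)$ for large $R$.
\end{proof}

\appendix
\section{Optimality of the Rate $4^m$}\label{sA}

In this appendix we prove Theorem \ref{t3.1}\,$(iii)$. Three known ideas enter.
Hardy's inequality is compared with the Dirichlet problems on inner parallel
sets, as in Davies \cite{Da00}. Functions of $(-\Delta)^{1/2}$ are localized
by finite propagation speed, as in Cheeger, Gromov, and Taylor \cite{CGT82}.
Finally, we use the extremal property of the Chebyshev nodes and Cram\'er's
argument for characteristic functions, as follows.

\begin{lemma}\label{lA.1}
Let $m\in\N$ and $L^2=(16/3)\,4^m(m!)^2$. There is a symmetric probability
measure $b$ on $[-1,1]$ such that $\phi(\lambda)=\int db(x)\cos(\lambda x)$
satisfies
\begin{equation}\label{A.1}
\lambda^{2m}\phi(\lambda)^2\leq L^2\big[1-\phi(\lambda)^2\big],\quad
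\lambda\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x_j=\cos(j\pi/m)$, $0\leq j\leq m$. The divided difference of a function
$h$ at these nodes is $\sum_jc_jh(x_j)$, where $c_j$ has the sign $(-1)^j$.
Taking for $h$ the Chebyshev polynomial of degree $m$ shows that
$\sum_j|c_j|=2^{m-1}$. By the Hermite--Genocchi formula there is a symmetric
probability measure $b$ on $[-1,1]$ with
\[
m!\sum_jc_jh(x_j)=\int db(x)\,h^{(m)}(x).
\]
The choice $h(x)=e^{i\lambda x}$ gives $\lambda^m|\phi(\lambda)|\leq L_0$,
where $L_0=2^{m-1}m!$.

Let $\lambda_0^m=2L_0$. For $\lambda\geq\lambda_0$ one has
$1-\phi(\lambda)^2\geq3/4$, and \eqref{A.1} follows. For
$0<\lambda<\lambda_0$, choose $j\in\N$ with
$\lambda_0\leq j\lambda<2\lambda_0$. Since $\phi^2$ is again the Fourier
transform of a probability measure, and $1-\cos(jx)\leq j^2(1-\cos x)$,
\[
1-\phi(\lambda)^2\geq j^{-2}\big[1-\phi(j\lambda)^2\big]
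\geq\frac3{16}\Big(\frac\lambda{\lambda_0}\Big)^2 .
\]
On the other hand,
$\lambda^{2m}\phi(\lambda)^2\leq\lambda^{2m}\leq4L_0^2(\lambda/\lambda_0)^2$.
This gives \eqref{A.1}, because $L^2=(64/3)L_0^2$.
\end{proof}

\begin{theorem}\label{tA.2}
Inequality \eqref{3.2} holds for every nonempty bounded open set
$\Omega\subset\R^n$.
\end{theorem}

\begin{proof}
We may assume that $\mu=\mu_m(\Omega)>0$. By Fatou's lemma,
$\mu\|d^{-m}f\|^2\leq\|\nabla^mf\|^2$ for all $f\in H_0^m(\Omega)$. We write
$(f,g)_m=(\nabla^mf,\nabla^mg)$ and $\|f\|_m=\|\nabla^mf\|$.

For small $t\geq0$ let $\Omega_t=\{x\in\Omega\,|\,d(x)>t\}$. Define
$G_t\in H_0^m(\Omega_t)$ by
\[
(G_t,v)_m=\int dx\,v,\quad v\in H_0^m(\Omega_t),
\]
and put
\[
T(t)=\|G_t\|_m^2=\int dx\,G_t
=\max_{v\in H_0^m(\Omega_t)}\bigg(2\int dx\,v-\|v\|_m^2\bigg).
\]
Since $G_t$ is the orthogonal projection of $G_0$ onto $H_0^m(\Omega_t)$,
\[
E(t):=T(0)-T(t)=\|G_0-G_t\|_m^2 .
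\]

If $\Omega\subset B(0,R)$, then $(1+t/R)\Omega_t\subset\Omega$. Scaling gives
$T(0)\geq(1+t/R)^{n+2m}T(t)$, and hence
\begin{equation}\label{A.2}
E(t)\geq T(0)\,t/(R+t).
\end{equation}
It follows that
\begin{equation}\label{A.3}
\liminf_{t\downarrow0}\frac{E((m+1)t)}{E(t)}\leq m+1 .
\end{equation}
Indeed, otherwise $E(t)/t$ would tend to zero along a geometric sequence with
ratio $1/(m+1)$, contrary to \eqref{A.2}.

Let $s=mt$, and let $\phi$ be as in Lemma \ref{lA.1}. The operator
$S=\phi\big(s(-\Delta)^{1/2}\big)$ is an average of the wave propagators
$\cos\big(r(-\Delta)^{1/2}\big)$ with $|r|\leq s$. It therefore enlarges
supports by at most $s$, and it preserves integrals since $\phi(0)=1$. Put
\[
\tau=\|G_t\|_m^2-\|SG_t\|_m^2\geq0,\quad w=(-\Delta)^mSG_t .
\]
By \eqref{A.1} and Plancherel's theorem, $w\in L^2(\R^n)$ and
\begin{equation}\label{A.4}
\|w\|\leq Ls^{-m}\tau^{1/2}.
\end{equation}
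If $v\in C_0^\infty(\Omega_{t+s})$, then $Sv\in C_0^\infty(\Omega_t)$, so that
$(w,v)=(G_t,Sv)_m=\int dx\,v$. Thus $w=1$ a.e.\ on $\Omega_{t+s}$.

We use the test function $f=G_0-G_{t+s}\in H_0^m(\Omega)$. Since
$G_{t+s}(1-w)=0$ a.e.,
\begin{align*}
\int_\Omega dx\,f(1-w)&=T(0)-(G_0,SG_t)_m\\
&=\tfrac12\big[T(0)-\|SG_t\|_m^2+\|G_0-SG_t\|_m^2\big]
\geq\tfrac12[E(t)+\tau].
\end{align*}
The integrand on the left vanishes where $d>t+s$, and $\|f\|_m^2=E(t+s)$. The
Cauchy--Schwarz inequality and \eqref{A.4} therefore give
\[
\tfrac12[E(t)+\tau]\leq\mu^{-1/2}E(t+s)^{1/2}(t+s)^m
\big(|\Omega|^{1/2}+Ls^{-m}\tau^{1/2}\big).
\]
The left-hand side is at least $E(t)/2$ and at least $[E(t)\tau]^{1/2}$. Hence
\[
\mu^{1/2}\leq\bigg(\frac{E(t+s)}{E(t)}\bigg)^{1/2}
\bigg[\Big(1+\frac1m\Big)^mL+\frac{2|\Omega|^{1/2}(t+s)^m}{E(t)^{1/2}}\bigg].
\]
By \eqref{A.2}, the last term tends to zero as $t\downarrow0$. Now \eqref{A.3}
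yields $\mu\leq e^2(m+1)L^2$, and $16e^2/3<40$.
\end{proof}

For $m=2$ a different argument gives a much better constant. Its first half is
the Agmon-type argument familiar from the study of essential self-adjointness
(cf.\ \cite{NN09}).

\begin{theorem}\label{tA.3}
Every nonempty bounded open set $\Omega\subset\R^n$ satisfies
$\mu_2(\Omega)\leq1$.
\end{theorem}

\begin{proof}
Suppose that $1<\lambda_1<\mu_2(\Omega)^{1/2}$. For
$0\leq\lambda\leq\lambda_1$, the operators
\[
L_\lambda=-\Delta+\lambda d^{-2}\colon H_0^2(\Omega)\to L^2(\Omega)
\]
are bounded and satisfy
$\|L_\lambda f\|\geq\big[1-\lambda_1\mu_2(\Omega)^{-1/2}\big]\|\Delta f\|$. In
particular, they have closed ranges.

Let $v\in L^2(\Omega)$ be orthogonal to the range of $L_{\lambda_1}$. Then
$\Delta v=\lambda_1d^{-2}v$, and so $v\in H^2_{\rm loc}(\Omega)$. We multiply
this equation by $\psi^2v$, where $\psi=(d-\eps)_+$, and integrate to obtain
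\[
\|\nabla(\psi v)\|^2+\lambda_1\|d^{-1}\psi v\|^2=\|v\nabla\psi\|^2\leq\|v\|^2 .
\]
Letting $\eps\downarrow0$ gives $\lambda_1\|v\|^2\leq\|v\|^2$, that is, $v=0$.
Hence $L_{\lambda_1}$ is onto, and by the method of continuity so is $L_0$.
This is impossible, since $\int_\Omega dx\,\Delta f=0$ for all
$f\in H_0^2(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av17} F.\ G.\ Avkhadiev, \emph{The generalized Davies problem for
polyharmonic operators}, Siberian Math.\ J.\ \textbf{58} (2017), 932--942.

\bibitem{Av21} F.\ G.\ Avkhadiev, \emph{Selected results and open problems on
Hardy--Rellich and Poincar\'e--Friedrichs inequalities}, Anal.\ Math.\ Phys.\
\textbf{11} (2021), Paper No.\ 134.

\bibitem{Ba06} G.\ Barbatis, \emph{Improved Rellich inequalities for the
polyharmonic operator}, Indiana Univ.\ Math.\ J.\ \textbf{55} (2006),
1401--1422.

\bibitem{Ba23} G.\ Barbatis, \emph{The Hardy constant: a review},
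arXiv:2311.08017.

\bibitem{Bi66} M.\ S.\ Birman, \emph{The spectrum of singular boundary
problems}, Mat.\ Sb.\ \textbf{55} (1961), 125--174; Amer.\ Math.\ Soc.\
Transl., Ser.\ 2, \textbf{53} (1966), 23--80.

\bibitem{CGT82} J.\ Cheeger, M.\ Gromov, and M.\ Taylor, \emph{Finite
propagation speed, kernel estimates for functions of the Laplace operator, and
the geometry of complete Riemannian manifolds}, J.\ Differential Geom.\
\textbf{17} (1982), 15--53.

\bibitem{Da95} E.\ B.\ Davies, \emph{The Hardy constant}, Quart.\ J.\ Math.\
Oxford (2) \textbf{46} (1995), 417--431.

\bibitem{Da00} E.\ B.\ Davies, \emph{Sharp boundary estimates for elliptic
operators}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{129} (2000),
165--178.

\bibitem{GLMP} F.\ Gesztesy, L.\ L.\ Littlejohn, I.\ Michael, and M.\ M.\ H.\
Pang, \emph{A sequence of weighted Birman--Hardy--Rellich inequalities with
logarithmic refinements}, arXiv preprint (2020); Integral Equations Operator
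Theory \textbf{94} (2022).

\bibitem{MMP98} M.\ Marcus, V.\ J.\ Mizel, and Y.\ Pinchover, \emph{On the best
constant for Hardy's inequality in $\R^n$}, Trans.\ Amer.\ Math.\ Soc.\
\textbf{350} (1998), 3237--3255.

\bibitem{NN09} G.\ Nenciu and I.\ Nenciu, \emph{On confining potentials and
essential self-adjointness for Schr\"odinger operators on bounded domains in
$\R^n$}, Ann.\ Henri Poincar\'e \textbf{10} (2009), 377--394.

\bibitem{Ow99} M.\ P.\ Owen, \emph{The Hardy--Rellich inequality for
polyharmonic operators}, Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A \textbf{129}
(1999), 825--839.

\bibitem{RT75} J.\ Rauch and M.\ Taylor, \emph{Potential and scattering theory
on wildly perturbed domains}, J.\ Funct.\ Anal.\ \textbf{18} (1975), 27--59.

\bibitem{Sh17} I.\ K.\ Shafigullin, \emph{Lower bound for the Hardy constant
for an arbitrary domain in $\R^n$}, Ufa Math.\ J.\ \textbf{9} (2017), no.\ 2,
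102--108.

\bibitem{Ya99} D.\ Yafaev, \emph{Sharp constants in the Hardy--Rellich
inequalities}, J.\ Funct.\ Anal.\ \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
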